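\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
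\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Cylinders over singular $\A^1$-fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flenner, Kaliman, and Zaidenberg classified, up to isomorphism over the base, the cylinders over smooth affine surfaces $\A^1$-fibered over an affine curve with reduced fibers. We extend this classification to all normal affine surfaces with an $\A^1$-fibration. We then study isomorphisms which do not preserve the fibration. Under two explicit conditions on the singular points we find a complete set of invariants of stable isomorphism, and we show that two affine factors suffice. The invariants are the class group with its canonical class, its restrictions to the singular points, and a class recording the monodromy at infinity. An example shows that these invariants are no longer complete when both conditions are dropped.
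\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Varieties $X$ and $X'$ are \emph{stably isomorphic} if their cylinders $X\times\A^n$ and $X'\times\A^n$ are isomorphic for some $n$. The Zariski Cancellation Problem concerns the difference between this relation and isomorphism. Since Danielewski's example \cite{Da}, its study in dimension two has centered on surfaces with an \emph{$\A^1$-fibration}, that is, a surjection $\pi\colon X\to B$ onto a smooth curve with general fiber $\A^1$. In this paper $X$ and $X'$ are always normal affine surfaces.

Flenner, Kaliman, and Zaidenberg \cite[Thm.\ 0.3]{FKZ2} consider fibrations with reduced fibers over an affine curve. They prove that the $B$-scheme $X\times\A^1$ is classified by the Danielewski--Fieseler quotient of $X$ and the class of a divisor on it. Dubouloz \cite{Du3} extended this to smooth surfaces with multiple fibers. In both theorems $X$ is smooth, $B$ is affine, and the isomorphisms are defined over $B$. We remove the first two restrictions entirely, and the third one in a wide range.

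A fiber component $F$ of $\pi$ carries at most one singular point of $X$, which is a cyclic quotient singularity. Let $d_F$ be its order, with $d_F=1$ if there is no such point. Let $m_F$ be the multiplicity of $F$ in its fiber.

\begin{thm}\label{thm:rel}
Let $\pi\colon X\to B$ and $\pi'\colon X'\to B$ be $\A^1$-fibrations. Let $n\ge1$ if $B$ is affine, and $n\ge2$ if $B$ is complete. Then $X\times\A^n\cong_B X'\times\A^n$ if and only if there is a bijection over $B$ between the fiber components of $\pi$ and of $\pi'$ which preserves $m_F$ and $d_F$ and takes a canonical divisor of $X$ supported on fibers to a canonical divisor of $X'$.
\end{thm}

Let $m_b$ be the least multiplicity of a component of $\pi^*(b)$. Put $\chi(\pi)=\chi(B)-\sum_{b\in B}(1-1/m_b)$, where $\chi(B)$ is the Euler characteristic.

\begin{cor}\label{cor:rigid}
Let $\pi\colon X\to B$ and $\pi'\colon X'\to B'$ be $\A^1$-fibrations with $\chi(\pi)\le0$, and let $n$ be as above. Then $X\times\A^n\cong X'\times\A^n$ if and only if the condition of Theorem \ref{thm:rel} holds for some identification $B\cong B'$.
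\end{cor}

We call $\pi$ \emph{elementary} if $B=\A^1$ or $\PP^1$ and, for a suitable coordinate $t$, all fibers over $t\ne0,\infty$ have a reduced component. For affine $B$ this is exactly the remaining case $\chi(\pi)>0$. Here the cylinder need not remember the fibration, and we use the following invariants instead.

For a singular point $p$ let $C_p$ be the class group of $\widehat\cO_{X,p}$, and let $\res_p\colon\Cl X\to C_p$ be the restriction. The images of the two coordinate axes of the quotient singularity give generators $\alpha_p,\beta_p$ of $C_p$, where $\beta_p$ is the class of the fiber component through $p$. The \emph{class data} of $X$ consist of $\Cl X$, the canonical class $K_X$, the maps $\res_p$, and the \emph{unordered} pairs $\{\alpha_p,\beta_p\}$. An isomorphism of class data may permute the singular points.

The torsion subgroup of $\Cl X$ is generated by $\tau=\frac1\mu\dv t$, where $\mu$ is the greatest common divisor of the coefficients of $\dv t$. Its dual $G=\Hom(\Z\tau,\Q/\Z)$ is generated by $g\colon\tau\mapsto1/\mu$. A generator $\gamma$ of $C_p$ defines an element $\hat\gamma\in G$, namely $\res_p$ followed by $\gamma\mapsto1/|C_p|$. The \emph{boundary class} is
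\[
Z(X)=[g]+\sum_p[\hat\alpha_p]\ \in\ \Z[G/\pm1].
\]
Finally, let $\Gamma(\pi)$ be the oriented graph with vertex set $G/\pm1$ and with one arrow $[\hat\alpha_p]\to[\hat\beta_p]$ for each $p$ such that $\alpha_p\ne\pm\beta_p$. Write $\rho$ for the rank of $\Cl X$ and $r$ for the number of singular points. One always has $r\le\rho+1$. Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $X$ and $X'$ carry elementary $\A^1$-fibrations $\pi$ and $\pi'$. Assume that
\begin{itemize}
\item[{\rm(A)}] $\rho\ge\max\{2,r\}$, or $\rho=0$, or $r=0$;
\item[{\rm(B)}] every oriented cycle of $\Gamma(\pi)$, loops included, passes through $[g]$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $X$ and $X'$ are stably isomorphic;
\item[{\rm(ii)}] $X\times\A^2\cong X'\times\A^2$;
\item[{\rm(iii)}] some isomorphism of the class data takes $Z(X)$ to $Z(X')$.
\end{itemize}
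\end{thm}

If $\Cl X$ is torsion free, then $\Gamma(\pi)$ has a single vertex. If $X$ is Gorenstein, then $\alpha_p=-\beta_p$ for all $p$, and $\Gamma(\pi)$ has no arrows. This gives the next corollary.

\begin{cor}
Let $X$ and $X'$ carry elementary fibrations, and assume {\rm(A)}.
\begin{itemize}
\item[{\rm(a)}] If $\Cl X$ is torsion free, then $X$ and $X'$ are stably isomorphic if and only if their class data are isomorphic.
\item[{\rm(b)}] If $X$ is Gorenstein, then they are stably isomorphic if and only if some isomorphism of the class data takes $\tau$ to $\pm\tau'$.
\end{itemize}
\end{cor}

\begin{rems}
1. The implication (i)$\Rightarrow$(iii) needs neither (A) nor (B). The converse fails without them for every $\rho\ge1$, see Example \ref{exa:sharp}. We do not know whether one of the two conditions alone can be omitted. Nor do we decide whether $\A^2$ can be replaced by $\A^1$ in (ii) for affine bases, or treat the non-elementary fibrations over $\PP^1$ with $\chi(\pi)>0$.

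2. For complete $B$ the bound $n\ge2$ in Theorem \ref{thm:rel} is sharp, by the examples of Dubouloz \cite{Du2}. The idea of using a second affine factor over a complete base comes from that paper.
\end{rems}

In Section \ref{sec:prelim} we describe cylinders by finitely many valuations. Theorem \ref{thm:rel} and Corollary \ref{cor:rigid} are proved in Section \ref{sec:rel} by a valuative form of Danielewski's fiber product trick. Section \ref{sec:inv} deals with the invariants. In Section \ref{sec:moves}, the core of the paper, we construct isomorphisms which change the fibration. In Section \ref{sec:proof} the congruence subgroup property shows that there are enough of them. Section \ref{sec:example} contains the counterexample.

\section{Preliminaries}\label{sec:prelim}

Let $\K=\kk((z))$, with valuation $\ord$. An $\A^1$-fibration is an $\A^1$-bundle over the locus of its reduced irreducible fibers \cite{KM}. In particular, its generic fiber is $\Spec\kk(B)[u]$.

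\begin{lem}\label{lem:local}
Let $F$ be a fiber component over $b\in B$, and let $t$ be a local parameter at $b$. There are $e\ge1$, $a\in\K$, and coprime integers $l$ and $d\ge1$ such that the completion of $\cO(X)$ along $F$ is $\kk[v][[s]]^{\bmu_d}$. Here $\bmu_d$ acts on $(s,v)$ with weights $(1,-l)$, and
\[
z=s^d,\qquad t=z^e,\qquad u=a+s^lv .
\]
Thus $d_F=d$ and $m_F=ed$, and $\frac{dt}t\wedge du$ has order $l-1$ along $F$.
\end{lem}

\begin{proof}
Over a neighborhood of $b$ make a base change $t=t_1^N$, with $N$ sufficiently divisible, and normalize. The new fiber is reduced, its components are disjoint, and each of them lies in a chart which is a trivial $\A^1$-bundle \cite[Lem.\ 2.3 and Prop.\ 3.3]{FKZ1}. So the completion along a component over $F$ is $\kk[v][[t_1]]$, where $v=(u-a)/t_1^c$ for some $a\in\kk((t_1))$ and $c\in\Z$.

The stabilizer $\bmu_{N/e}$ of this component preserves $a$ modulo $t_1^c\kk[[t_1]]$. By averaging we may assume that $a\in\kk((z))$, where $z=t_1^{N/e}$. The completion along $F$ is the ring of invariants of the stabilizer. Dividing first by the subgroup which fixes $v$ gives the assertion, with $l/d=ce/N$.
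\end{proof}

\begin{defi}[\emph{Boxes}]
Let $\ell_1,\dots,\ell_n$ be polynomial coordinates of $\K[u]=\K[u_1,\dots,u_n]$. A \emph{box} with these coordinates is a valuation $\nu$ on $\K[u]$ of the form
\[
\nu\Big(\sum c_{\mathbf i}\,\ell_1^{i_1}\cdots\ell_n^{i_n}\Big)=\min_{\mathbf i}\Big(\ord c_{\mathbf i}+\sum_k i_k\nu(\ell_k)\Big),
\]
where the \emph{radii} $\nu(\ell_k)$ are rational and at most one of them is not an integer. The box is \emph{linear} if all $\ell_k$ have degree one. Its \emph{level} is
$\lambda=\sum\nu(\ell_k)-\ord\det(\partial\ell/\partial u)$.
If $d$ is the denominator of $\lambda$, then $d\cdot\nu$ is the order in $s$ after the substitution
\begin{equation}\label{eq:subst}
z=s^d,\qquad \ell_k=s^{d\cdot\nu(\ell_k)}v_k .
\end{equation}
Any coordinates $\ell_k'$ with $\nu(\ell'_k-\ell_k)>\nu(\ell_k)$ define, with the same radii, the same valuation.
\end{defi}

\begin{defi}[\emph{Systems and Runge variables}]
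Let $C$ be a smooth affine curve. An \emph{arc} is a $\kk$-embedding $\iota\colon\kk(C)\to\K$. A \emph{system} is a finite family $(\iota_j,\nu_j)_{j\in J}$ of arcs and boxes. We evaluate $\nu_j$ on $\cO(C)[u]$ by means of $\iota_j$. The \emph{ring} of the system is
\[
\{f\in\cO(C)[u]\mid\nu_j(f)\ge0\text{ for all }j\in J\}.
\]
A subalgebra $R\subset\cO(C)[u]$ is \emph{dense on} $I\subset J$ if for every $N$ and every $(c_j)\in\K^J$ vanishing outside $I$ there is $f\in R$ with $\nu_j(f-c_j)>N$ for all $j\in J$. The variable $u_k$ is \emph{Runge on} $I$ if $\cO(C)[u_k]$ is dense on $I$. For $I=J$ we omit the words ``on $I$''.
\end{defi}

\begin{exa}\label{exa:surface}
Let $E=\sum_{j\in J}F_j$ be a sum of distinct fiber components such that $X\setminus E=\Spec\cO(C)[u]$ for an open set $C\subset B$. By Lemma \ref{lem:local}, $\cO(X)$ is the ring of a system in one variable, with coordinates $u-a_j$ and levels $l_j/d_j$. The variable $u$ is Runge. Indeed, since $X$ is affine, the global sections of $\cO_X(NE)$ surject onto those of $\cO_X(NE)/\cO_X(-NE)$. Passing to a cylinder adds new variables as coordinates of radius $0$.
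\end{exa}

\begin{lem}\label{lem:dense}
Let $n=1$, and let $R\subset\cO(C)[u]$ be a subalgebra containing a nonconstant $t\in\cO(C)$.
\begin{itemize}
\item[{\rm(a)}] Suppose that for each $j$ there are $f_\pm\in R$ with $\nu_j(f_\pm z^{\mp1}-1)>0$ and $\nu_i(f_\pm)>0$ for $i\ne j$. Then $R$ is dense.
\item[{\rm(b)}] Suppose that the evaluation map $R\to\K^J$ given by the arcs $\iota_j$ and by $u\mapsto a_j$ has dense image. This persists under small changes of the arcs and of the $a_j$. Moreover, there is $N$ such that $R$ is dense whenever $\nu_j(u-a_j)\ge N$ for all $j$.
\item[{\rm(c)}] Suppose that for each $j$ either $\iota_j\cO(C)\not\subset\kk[[z]]$ or $\ord a_j<0$. Then, after an arbitrarily small change of the $a_j$, the map $\cO(C)[u]\to\K^J$ has dense image.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\bar R$ be the closure of $R$ in the product of the completions of $\K[u]$ at the $\nu_j$. The iterates of $x\mapsto3x^2-2x^3$ at $f_+f_-$ converge to the idempotent of the $j$th factor. So we may assume $J=\{j\}$. Then $f_+^{-1}=f_-(f_+f_-)^{-1}\in\bar R$. After subtracting a constant from $t$, changing the uniformizer, and rescaling $f_\pm$, we have $t=z^e$ with $e\ne0$. The binomial series gives $z^{\pm1}=f_+^{\pm1}(tf_+^{-e})^{\pm1/e}\in\bar R$. Hence $\K\subset\bar R$.

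(b) By the same argument, the image is dense if and only if there are elements $f_\pm$ whose values satisfy the inequalities of (a). These finitely many strict inequalities survive small perturbations and the passage to boxes of large radius.

(c) Choose a finite extension $L_j\subset\K$ of $\iota_j\kk(C)$ containing a uniformizer. By weak approximation and the primitive element theorem, we can replace $a_j$ by a nearby generator of this extension which has a pole at some other place of $L_j$. We can also make the minimal polynomials of the $a_j$ pairwise distinct. The evaluation maps then define distinct irreducible curves in $C\times\A^1$. The $j$th curve has at least two places at infinity, one of which has completion $\K$. By strong approximation every nonzero ideal of its normalized coordinate ring is dense in $\K$. The functions on $C\times\A^1$ which vanish on the other curves restrict to an ideal containing such an ideal, as one sees by multiplying with the conductor.
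\end{proof}

A \emph{shear} is an automorphism which adds to one variable a polynomial in the others.

\begin{lem}\label{lem:shear}
Let $u_1$ be Runge on $I$. For $j\in I$ let $\varphi_j$ be a product of shears of $\K[u]$ which fix $u_1$. Replacing $\nu_j$ by $\nu_j\circ\varphi_j$ for $j\in I$ changes the ring of the system only by an $\cO(C)[u_1]$-automorphism of $\cO(C)[u]$.
\end{lem}

\begin{proof}
The restrictions of the boxes to $\K[u_1]$ do not change. So it suffices to treat a single shear at a single index $j$. Approximate its coefficients at $j$ by elements of $\cO(C)[u_1]$ which are close to $0$ at all other indices. This gives a shear $\Phi$ of $\cO(C)[u]$. The coordinates of $\nu_j\circ\Phi$ are then as close as we wish to those of $\nu_j\circ\varphi_j$, so these valuations coincide. Likewise $\nu_i\circ\Phi=\nu_i$ for $i\ne j$.
\end{proof}

\section{Classification of cylinders up to $B$-isomorphism}\label{sec:rel}

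A system in three variables is \emph{regular} if its boxes are linear and one of the variables is Runge. By Lemma \ref{lem:dense}(b) and (c), for given arcs we can fix $a_j^0\in\K$ and an integer $N$ such that a variable $w$ is Runge whenever $\nu_j(w-a_j^0)\ge N$ for all $j$.

\begin{prop}\label{prop:normal}
The rings of two regular systems with the same arcs and levels differ by an $\cO(C)$-automorphism of $\cO(C)[u_1,u_2,u_3]$.
\end{prop}

\begin{proof}
Let $u_1$ be Runge. For a given $j$ write $u_1=a+\sum c_k\ell_k$, and choose $k$ with $\nu_j(c_k\ell_k)$ minimal. We may replace $\ell_k$ by $u_1-a$. So $\nu_j$ has coordinates $u_1-a,\ell_2,\ell_3$, and we may assume that $\nu_j(\ell_2)\in\Z$. Rescale $\ell_2$ so that its radius is $N$. Then rescale $\ell_3$ so that $\det\partial(\ell_2,\ell_3)/\partial(u_2,u_3)=1$.

Since $\SL_2(\K)$ is generated by elementary matrices, Lemma \ref{lem:shear} lets us assume that $\ell_2=u_2-a_j^0$ and $\ell_3=u_3$ for all $j$. Now $u_2$ is Runge. Repeating the argument with $u_2$ fixed, we reach the boxes with coordinates $u_1,u_2-a_j^0,u_3$ and radii $-N,N,\lambda_j$. These depend only on the arcs and levels.
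\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
An isomorphism of cylinders over $B$ matches the fiber components, their multiplicities, and the orders of the class groups of the completed local rings. On the generic fiber it is a $\kk(B)$-isomorphism of affine spaces, so its Jacobian lies in $\kk(B)^*$. Hence it matches the canonical divisors supported on fibers.

Conversely, a canonical divisor supported on fibers has the form $\dv(\eta\wedge du)$, where $\eta$ is a rational $1$-form on $B$. After multiplying $u'$ by an element of $\kk(B)^*$, the given bijection takes it to $\dv(\eta\wedge du')$. Choose $C\subset B$ small enough. By Lemma \ref{lem:local} and Example \ref{exa:surface}, $\cO(X)$ and $\cO(X')$ are the rings of systems with the same arcs and levels. For $n\ge2$ Proposition \ref{prop:normal} completes the proof.

Let $B$ be affine and $n=1$. The boxes of $X\times\A^1$ have coordinates $u-a_j,w$ and radii $\lambda_j,0$. Choose $0\ne f\in\cO(B)$ with $\ord\iota_j(f)\ge N$ for all $j$. As $u$ is Runge, Lemma \ref{lem:shear} replaces the second coordinate by $w-a_j^0/\iota_j(f)$. Then $\nu_j(fw-a_j^0)\ge N$, so $\cO(C)[fw]$ is dense and $w$ is Runge. A second application of the lemma replaces $u-a_j$ by $u$. The resulting system is the same for $X$ and for $X'$.
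\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Suppose that a morphism $\A^1\to X_\reg$ induces a map $\A^1\to B$ of degree $D>0$. Then $B\subset\PP^1$. Put $m_b=\infty$ for $b\notin B$. Each $b\in\PP^1$ has at most $D/m_b$ preimages in $\A^1$. The Hurwitz formula gives $2D-2\ge D\sum_b(1-1/m_b)-1$, that is, $D\chi(\pi)\ge1$. This contradicts the assumption.

Hence an isomorphism of cylinders sends the general fibers of $X'\times\A^n\to B'$, which are affine spaces in the smooth locus, onto fibers of $X\times\A^n\to B$. So it identifies $\kk(B)$ with $\kk(B')$. The points of $B$ are the places of $\kk(B)$ induced by prime divisors of the cylinder, and likewise for $B'$. Thus $B\cong B'$, and Theorem \ref{thm:rel} applies.
\end{proof}

\section{Stable invariants}\label{sec:inv}

From now on $\pi$ is elementary. Choose a reduced component in each fiber over $t\ne0,\infty$, and let $F_j$, $j\in J$, be all the remaining fiber components. Their complement is $\G_m\times\A^1=\Spec\kk[t^{\pm1},u]$. Let $d_j=d_{F_j}$, and let $m_j$ and $\kappa_j$ be the orders of $t$ and of $\frac{dt}t\wedge du$ along $F_j$. Note that $m_j$ may be zero or negative. The singular points correspond to the indices with $d_j>1$. With $m=(m_j)$ and $\kappa=(\kappa_j)$, Lemma \ref{lem:local} gives
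\begin{equation}\label{eq:data}
\begin{gathered}
\Cl X=\Z^J/\Z m,\qquad K_X=\kappa,\qquad\mu=\gcd(m_j),\qquad\tau=m/\mu,\\
C_j=\Z/d_j,\qquad\res_j(x)=x_j,\qquad\beta_j=1,\qquad\alpha_j=-1-\kappa_j .
\end{gathered}
\end{equation}
In particular, $|J|=\rho+1$ and $\cO(X)^*=\kk^*$. If $e_j=m_j/d_j$ and $\beta_j=c_j\alpha_j$, then
\begin{equation}\label{eq:hat}
\hat\beta_j=e_jg,\qquad\hat\alpha_j=c_je_jg .
\end{equation}

The invariant $\Theta$ in the next proof is modeled on A'Campo's formula \cite{AC}; see \cite{GLM} for a related motivic invariant.

\begin{prop}\label{prop:inv}
An isomorphism $X\times\A^n\cong X'\times\A^n$ induces an isomorphism of the class data which takes $Z(X)$ to $Z(X')$.
\end{prop}

\begin{proof}
Pullback identifies $\Cl X$ and $K_X$ with the class group and the canonical class of the cylinder. It identifies $C_p$ with the class group of the completed local ring at any closed point of $\{p\}\times\A^n$. Over this ring the module of reflexive differentials is $\cO(-\alpha_p)\oplus\cO(-\beta_p)\oplus\cO^n$. By the Krull--Schmidt theorem it determines $\{\alpha_p,\beta_p\}$. So the class data are invariant.

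Let $V$ be a smooth variety, and let $f$ be a rational function whose divisor on $V$ is divisible by $\mu$. Choose a smooth completion of $V$ with simple normal crossing boundary. For a boundary component $D$ let $D^\circ$ be the complement in $D$ of the other components. Put
\[
\Theta(V,f)=\sum_D\chi(D^\circ)\,\langle\ord_D(f)\,g\rangle\ \in\ \Z[G]/\Z\langle0\rangle .
\]

\smallskip\noindent{\bf Claim.} \emph{$\Theta(V,f)$ does not depend on the completion.}

\smallskip\noindent\emph{Proof of the claim.} By weak factorization \cite[Thm.\ 0.3.1]{AKMW}, any two completions are connected by blowups and blowdowns whose centers $S$ are smooth, lie in the boundary, and have normal crossings with it. Let $E$ be the exceptional divisor. The fibers of $E^\circ$ over its image in $S$ are projective spaces with one coordinate hyperplane removed for each component containing $S$. If at least two components contain $S$, then $\chi(E^\circ)=0$ and no $D^\circ$ changes. If only $D$ contains $S$, then $\chi(E^\circ)=\chi(S\cap D^\circ)$ and $\ord_Ef\equiv\ord_Df\pmod\mu$. So $E$ contributes exactly what $D$ loses. This proves the claim.

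\smallskip
For $V=X_\reg\times\A^n$ the element $\ord_D(t)g\in G$ is intrinsic, because the units on $V$ are constant: it sends a torsion class $\frac1N\dv h$ to $\frac1N\ord_Dh$. Using product completions we see that $\Theta(V,t)=\Theta(X_\reg,t)$. So the latter is a stable invariant.

To compute it, choose a completion of $X_\reg$ in which the boundary together with the closures of the $F_j$ has simple normal crossings. We have $\Theta(\G_m\times\A^1,t)=\langle g\rangle+\langle-g\rangle$. Passing to $X_\reg$ adds $\langle\ord_D(t)g\rangle$ for each puncture of a curve $F_j\cap X_\reg$, where $D$ is the boundary component through it.

Divide $t$ by the $m_j$th power of a generic local equation of $F_j$, and restrict the quotient to $F_j$. Modulo $\mu$, this function has order $0$ at the points of $F_j\cap X_\reg$ and order $\ord_Dt$ at a puncture. Its orders add up to zero. If $d_j=1$, there is one puncture, and it contributes nothing. If $d_j>1$, there are two punctures, with opposite orders. In the notation of Lemma \ref{lem:local} take the invariant equation $sv^{-c_j}$. The restricted function is a constant multiple of $(v^{d_j})^{c_je_j}$. By \eqref{eq:hat},
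\[
\Theta(X_\reg,t)=\langle g\rangle+\langle-g\rangle+\sum_p\big(\langle\hat\alpha_p\rangle+\langle-\hat\alpha_p\rangle\big).
\]
This determines $Z(X)$, whose degree $r+1$ is already known.
\end{proof}

\section{Changing the fibration}\label{sec:moves}

\subsection{Models and tables}
We now take $C=\G_m=\Spec\kk[t^{\pm1}]$, so that an arc is a series $t_j\in\K\setminus\kk$. Let $\Omega=\frac{dt}t\wedge du_1\wedge du_2\wedge du_3$.

\begin{defi}[\emph{Models and tables}]
The \emph{table} of a system in three variables consists of the denominators $d_j$ of its levels $\lambda_j$ and of the \emph{rows} $(m_j,\kappa_j)$, where
\[
m_j=d_j\ord t_j,\qquad\kappa_j=d_j\Big(\lambda_j+\ord\Big(\frac z{t_j}\frac{dt_j}{dz}\Big)\Big)-1 .
\]
These are the orders in $s$ of $t$ and of $\Omega$ under \eqref{eq:subst}. A \emph{model} is the ring of a regular system with $m\ne0$. Formulas \eqref{eq:data} attach class data and a boundary class to its table.
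\end{defi}

By Example \ref{exa:surface}, $\cO(X\times\A^2)$ is a model whose table is the one of Section \ref{sec:inv}. Two arcs differ by a change of uniformizer if they are close enough, or if they have the same nonzero order. By Proposition \ref{prop:normal} we may therefore perturb the arcs of a model. Likewise, a table with all $m_j\ne0$ determines the model up to isomorphism.

\begin{prop}\label{prop:moves}
If one applies one of the following moves to the table of a model, one obtains the table of an isomorphic model.
\begin{itemize}
\item[{\rm(M0)}] Replace $m$ by $-m$, or $\kappa$ by $\kappa\pm m$.
\item[{\rm(M1)}] If $i\ne j$ and $m_i\ne0$, add $\pm d_j(m_i,\kappa_i)$ to the $j$th row.
\item[{\rm(M2)}] If $m_i\ne0$ and $d_i\mid\kappa_i$, change the sign of the $i$th row.
\end{itemize}
Moreover, the following holds.
\begin{itemize}
\item[{\rm(M3)}] If $m_i=d_i>1$, there is an isomorphic model, again with $m_i=d_i$, and an isomorphism of the class data of the two tables which interchanges $\alpha_i$ and $\beta_i$ and preserves $\alpha_j$ and $\beta_j$ for $j\ne i$.
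\end{itemize}
\end{prop}

For (M0), replace $t$ by $t^{-1}$, or a variable $u_k$ by $t^{\pm1}u_k$. The other moves are established in Subsection \ref{ss:moves}. Since (M1) can make all $m_j$ nonzero, it follows that \emph{any two models with the same table are isomorphic}.

\subsection{Transport of boxes}
Fix $i\in J$ and put $I=J\setminus\{i\}$. We shall present the ring of the $i$th box in two ways and carry the other boxes along. For this we make them thin, in the spirit of Asanuma's modification \cite{As}.

\begin{defi}[\emph{Charts}]\label{def:chart}
A \emph{chart} $(t,u_1,u_2,u_3)$ of a ring $A_0$ is a presentation of $A_0$ as the ring of a single box $\nu_i$ over the arc $t=z^e$, $e>0$. We require that the coordinates of $\nu_i$ have the form $u_1-a$, $u_2-Q(u_1)$, $u_3-c$ with $a,c\in\K$ and $Q\in\K[u_1]$, and that one of the following holds:
\begin{itemize}
\item[(1)] $Q=0$, and $u_1$ is Runge for $\nu_i$;
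\item[(2)] $u_3\in A_0$, and $u_3$ is Runge for $\nu_i$.
\end{itemize}
We put $R=A_0\cap\kk[t^{\pm1},u_1]$.
\end{defi}

\begin{lem}\label{lem:transport}
Let $(t,u)$ and $(\tilde t,\tilde u)$ be charts of $A_0$, with boxes $\nu_i$ and $\tilde\nu_i$. Suppose that $\kk(t,u_1,u_2)=\kk(\tilde t,\tilde u_1,\tilde u_2)$ and that $\tilde u_3=hu_3+h'$ with $h,h'$ in this field. Let $\gamma_j$, $j\in I$, be $\K$-points of $\Spec\kk[t^{\pm1},u_1,u_2]$ such that
\begin{itemize}
\item at $\gamma_j$ the change of variables is a local isomorphism, $h$ and $h'$ are regular, and $h\ne0$;
\item the series $t_j=t(\gamma_j)$ and $\tilde t_j=\tilde t(\gamma_j)$ are nonconstant;
\item evaluation at the $\gamma_j$ maps both $R$ and $\tilde R$ onto dense subrings of $\K^I$.
\end{itemize}
Consider a model whose $i$th arc and level are those of $\nu_i$, and whose other arcs are the $t_j$. It is isomorphic to a model whose $i$th arc and level are those of $\tilde\nu_i$, and which has, for $j\in I$, the same $d_j$ and the rows
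\[
\tilde m_j=d_j\ord\tilde t_j,\qquad\tilde\kappa_j=\kappa_j+d_j\ord(\tilde\Omega/\Omega)(\gamma_j).
\]
\end{lem}

\begin{proof}
We first show how to recognize a model.

\smallskip\noindent{\bf Claim.} \emph{Add to $\nu_i$ linear boxes $\nu_j$ over the arcs $t_j$, with $\nu_j(u_1-u_1(\gamma_j))$ large enough. The ring of this system is isomorphic to the model with the same arcs and levels.}

\smallskip\noindent\emph{Proof of the claim.} By Lemma \ref{lem:dense}(b), $R$ is dense for the subsystem indexed by $I$. We have $\nu_i\ge0$ on $R$ and $\nu_i(t)>0$. The elements $t^Nf$ with $f\in R$ therefore show that $u_1$ is Runge on $I$ in the whole system. A variable which is Runge on $I$, and Runge for $\nu_i$ alone, is Runge on $J$. So in case (1) the system is regular.

In case (2), Lemma \ref{lem:dense}(c) gives values $c_j$ of $u_3$ for which $\kk[t,u_3]$ has dense image in $\K^I$. As in the proof of Proposition \ref{prop:normal}, make $u_3-c_j$ a coordinate of large radius for each $j\in I$. This does not change $\nu_i$. Since $\kk[t,u_3]\subset A_0$, the preceding argument shows that $u_3$ is now Runge on $J$. Lemma \ref{lem:shear}, with $u_3$ fixed, removes $Q$. The system becomes regular, which proves the claim.

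\smallskip
Let $\lambda_j$ be the levels of the given model, and let $N$ be a large integer. Let $\nu_j$ be the box with coordinates $u_1-u_1(\gamma_j)$, $u_2-u_2(\gamma_j)$, $u_3$ and radii $N,N,\lambda_j-2N$. By the claim, the model is isomorphic to $\{f\in A_0\mid\nu_j(f)\ge0\text{ for }j\in I\}$. We describe $\nu_j$ in the second chart.

Make the substitution \eqref{eq:subst} for $\nu_j$. Write $O(z^M)$ for an element of $z^M\kk[v_1,v_2][[z]]$, and let $c$ denote constants independent of $N$. By Taylor's formula, each of $\tilde t,\tilde u_1,\tilde u_2$ equals its value at $\gamma_j$, plus $z^N$ times a fixed $\K$-linear form in $v_1,v_2$, plus $O(z^{2N-c})$. As $\tilde t_j$ is nonconstant, Hensel's lemma gives a series $\tilde z$ with $\tilde t=\tilde t_j(\tilde z)$, which has an expansion of the same kind beginning with $z$. Put $\tilde a_k(z)=\tilde u_k(\gamma_j)$. Then
\[
\binom{\tilde u_1-\tilde a_1(\tilde z)}{\tilde u_2-\tilde a_2(\tilde z)}=\tilde z^N H(\tilde z)\binom{v_1}{v_2}+O(z^{2N-c}).
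\]
The matrix $H$ is induced by the differential of the change of variables on the tangent space at $\gamma_j$ modulo $d\gamma_j/dz$. So it lies in $\GL_2(\K)$ and does not depend on $N$.

Let $\tilde\nu_j$ be the linear box over the arc $\tilde t_j$ with coordinates $H^{-1}(\tilde u_k-\tilde a_k)_{k=1,2}$ and $\tilde u_3/h(\gamma_j)$, and with radii $N,N,\lambda_j-2N$. Let $\tilde s=\tilde z^{1/d_j}$ and $\tilde v_k$ be its parameters in \eqref{eq:subst}. For large $N$ we have $\tilde s/s\equiv1$ and $\tilde v_k\equiv v_k$ modulo $s$. For $k=3$ this holds because $\nu_j(u_3)\to-\infty$, while $\nu_j(h')$ stays bounded below.

Thus $(s,v)\mapsto(\tilde s,\tilde v)$ is an automorphism of $\kk[v_1,v_2,v_3][[s]]$ preserving the ideal $(s)$. Hence $\nu_j=\tilde\nu_j$ on $A_0$, and the order of $\tilde\Omega$ is the same in both sets of parameters. It remains to apply the claim to the second chart.
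\end{proof}

\subsection{Proof of Proposition \ref{prop:moves}}\label{ss:moves}
By (M0) we may assume that $m_i>0$. Write $d=d_i$ and $m_i=ed$.

\begin{proof}[Proof of {\rm(M1)}]
The surface defined by the $i$th row need not have a second fibration. However, an open part of its cylinder is a family of cylinders over surfaces $xx'=P(Y)$. We extend a $\G_a$-action from that open part, as Dubouloz does for the Koras--Russell cubic in \cite{Du1}.

\smallskip\noindent\emph{Step 1: the chart.}
Write $\kappa_i+1=l+nd$ with $\gcd(l,m_i)=1$ and $n\ge2$. Choose integers $p$ and $q\le0$ with $pm_i+ql=1$. Over the arc $t=z^e$ put
\[
\sigma=u_1^{m_i}t^{-l},\qquad x=t^pu_1^q,\qquad Y=xu_2,\qquad\theta=u_1^dz^{-l}.
\]
Then $t=x^{m_i}\sigma^{-q}$, $u_1=x^l\sigma^p$, and $\theta^e=\sigma$. Let $\psi\in\kk[\theta]$ be a generator of $\kk(\theta)$ over $\kk(\sigma)$, to be specified in Step 3. Let $P(Y)=\prod_{\zeta^e=1}(Y-\psi(\zeta\theta))\in\kk[\sigma][Y]$ be its minimal polynomial, and let $\delta=\sigma\cdot\operatorname{disc}P\in\kk[\sigma]$.

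Since $q\le0$, we have $\psi(\theta)/x\in\K[u_1]$. Let $A_0$ be the ring of the box $\nu_i$ with coordinates $u_1$, $u_2-\psi(\theta)/x$, $u_3-z$ and radii $l/d,0,n$. Its row is $(m_i,\kappa_i)$. By Lemma \ref{lem:dense}(a), applied to $u_3$ and $u_3^{e-1}/t$, this is a chart of type (2).

\smallskip\noindent{\bf Claim.} \emph{The ring $A_0$ is finitely generated. Let $x'=P(Y)/x$ and $S=\kk[\sigma,\delta^{-1}][x,x',Y]$. Then $A_0[\delta^{-1}]=S[w]$, where $w=(u_3-b)/x^{nd}$ for some $b\in S$.}

\smallskip\noindent\emph{Proof of the claim.} By Lemma \ref{lem:shear}, $A_0$ is isomorphic to the ring obtained with $u_2$ as the second coordinate. With $W=u_3/s^d$, the latter is the ring of $\bmu_{m_i}$-invariants in
\[
\kk\big[s,v_1,u_2,W,(W^e-1)/s^{(n-1)d}\big],
\]
where the group acts on $s=t^{1/m_i}$ and fixes the $u_k$. So it is finitely generated.

Under \eqref{eq:subst} we have $\theta=v_1^d$, $x=sv_1^q$, $z=x^d\theta^{-q}$, and $Y=\psi(\theta)+xv_2$. In particular, $\nu_i(\delta)=0$. The ring $S$ embeds in $\kk[\theta,\delta^{-1},v_2][[x]]$, and $x'\equiv P'(\psi(\theta))v_2\pmod x$. The domain $\kk[\sigma,\delta^{-1}][Y]/(P)$ is \'etale over $\kk[\sigma,\delta^{-1}]$. So it is normal and equals $\kk[\theta,\delta^{-1}]$. It follows that $S/xS=\kk[\theta,\delta^{-1},v_2]$.

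Hence there is $b\in S$ with $b\equiv z\pmod{x^{nd}}$. Modulo $x$, the element $w$ equals $\theta^{-qn}v_3$ plus an element of $S/xS$. Therefore $\nu_i$ is nonnegative on $S[w]$, and it is positive exactly on $xS[w]$. Since $S[w,x^{-1}]=\kk[t^{\pm1},u_1,u_2,u_3,\delta^{-1}]$, the claim follows.

\smallskip\noindent\emph{Step 2: the second chart.}
Define a locally nilpotent derivation $\partial$ of $S[w]$ by
\[
\partial\sigma=\partial x'=\partial w=0,\qquad\partial Y=x',\qquad\partial x=P'(Y).
\]
For large $N$ the derivation $\delta^N\partial$ preserves $A_0$, and $\xi=\delta^Nx'$ lies in $A_0$. So every $f\in\kk[\sigma,\xi]$ gives an automorphism $\Phi=\exp(f\delta^N\partial)$ of $A_0$, and hence a second chart $(\Phi t,\Phi u)$. We have $\Phi Y=Y+\xi f$. Put
\[
\eta=\frac{\Phi x}x=\frac{P(Y+\xi f)}{P(Y)} .
\]
Since $\Omega=\pm x^{\kappa_i}\sigma^{p-1}\,d\sigma\wedge\frac{dx'}{x'}\wedge dY\wedge dw$, we get $\tilde t=\eta^{m_i}t$ and $\tilde\Omega=\eta^{\kappa_i}\Omega$. By Lemma \ref{lem:transport}, it suffices to find $\psi$, $f$, and points $\gamma_k$ as in that lemma such that $\eta$ has the prescribed order $\pm1$ at $\gamma_j$ and order $0$ at the other $\gamma_k$.

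\smallskip\noindent\emph{Step 3: the points.}
For $k\in I$ let $t(\gamma_k)$ be the given arc, and choose $u_1(\gamma_k)$ so that $\ord\sigma(\gamma_k)<0$. Write $e=e'e''$ and $\ord\sigma(\gamma_j)=-e'c$, where $e',e'',c>0$ and $\gcd(c,e'')=1$. Then $\sigma(\gamma_j)=\omega^{e'}$ for some $\omega\in\K$ of order $-c$. Choose $N_1>0$ with $N_1c\equiv-1\pmod{e''}$, and $N_2\gg N_1$ prime to $e'$. Put
\[
\psi=\theta^{e''N_2}+\theta^{N_1}.
\]
No nontrivial element of $\bmu_e$ fixes $\psi$, so $\psi$ generates $\kk(\theta)$ over $\kk(\sigma)$. For $\sigma=\sigma(\gamma_j)$ and $\varepsilon\in\K$ one has
\[
P(\omega^{N_2}+\varepsilon)=\prod_{\zeta^{e'}=1}\Big(\big(\varepsilon+(1-\zeta^{N_2})\omega^{N_2}\big)^{e''}-(\zeta\omega)^{N_1}\Big).
\]
Pass from $\varepsilon=0$ to $\varepsilon=z^{-(N_1c+1)/e''}$. The order of the factor with $\zeta=1$ drops by one, and the other factors keep their orders. Taking these two values in a suitable order, we obtain $Y_0,Y_1\in\K$ such that $P(Y_1)/P(Y_0)$ has the prescribed order $\pm1$. Put $Y(\gamma_j)=Y_0$. For $k\ne j$ choose $Y(\gamma_k)$ so that $P(Y)$ does not vanish at $\gamma_k$.

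We now apply Lemma \ref{lem:dense}(c) three times, over the curve $\Spec\kk[\sigma]$. First perturb the values $x(\gamma_k)$, keeping $\sigma$ and $Y$ fixed, so that $\kk[\sigma,\xi]$ has dense image in $\K^I$. Choose $f$ such that $\xi f$ is close to $Y_1-Y_0$ at $\gamma_j$ and close to $0$ at the other points. Then $\eta$ has the required orders, and these survive further small perturbations.

Next perturb $x(\gamma_k)$ so that $\kk[\sigma,t]\subset R$ has dense image. Finally, $(\sigma,x,Y)\mapsto(\sigma,\Phi x,\Phi Y)$ is a local isomorphism at each $\gamma_k$. So we can perturb $(\Phi x)(\gamma_k)$ in such a way that $\kk[\sigma,\tilde t]\subset\tilde R$ has dense image and the $\tilde t(\gamma_k)$ are nonconstant. By Lemma \ref{lem:dense}(b) the image of $R$ stays dense. Now Lemma \ref{lem:transport} applies.
\end{proof}

\begin{proof}[Proof of {\rm(M2)}]
We use the two fibrations on a cyclic quotient of the surface $xy=W^e-1$; for the smooth quotients cf.\ \cite{MM}. Write $\kappa_i=(n+1)d$. Let $\bmu_{m_i}$ act on $\kk[x,y,W,u_2,w]/(xy-W^e+1)$ with weights $(1,-1,-d,0,-nd)$, and let $A_0$ be the ring of invariants. Put
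\[
(t,u_1,u_3)=(x^{m_i},x^dW,x^{nd}w),\qquad(\tilde t,\tilde u_1,\tilde u_3)=(y^{m_i},y^{-d}W,y^{-nd}w),\qquad\tilde u_2=u_2 .
\]
The group permutes the components of $x=0$ transitively. Along one of them $W=1+xv_1$. So $A_0$ is the ring of the box with $z=x^d$, coordinates $u_1-z,u_2,u_3$, and radii $1+1/d,0,n$. Symmetrically, it is the ring of the box with $z=y^d$, coordinates $\tilde u_1-z^{-1},\tilde u_2,\tilde u_3$, and radii $-1+1/d,0,-n$. By Lemma \ref{lem:dense}(a) both are charts of type (1). Their rows are $(m_i,\kappa_i)$ and $(m_i,-\kappa_i)$. Furthermore, $R=\tilde R\supset\kk[t,u_1]$, and
\[
xy=u_1^e/t-1,\qquad\tilde t=(xy)^{m_i}/t,\qquad\tilde\Omega=-(xy)^{-\kappa_i}\Omega .
\]
By Lemma \ref{lem:dense}(c), choose the $u_1(\gamma_j)$ with poles of high order so that $\kk[t,u_1]$ has dense image. Let $c_j=\ord(xy)(\gamma_j)$. Lemma \ref{lem:transport}, followed by $m\mapsto-m$, gives the rows $-(m_i,\kappa_i)$ and $(m_j,\kappa_j)-c_jd_j(m_i,\kappa_i)$ for $j\in I$. The moves (M1) restore the rows with $j\in I$.
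\end{proof}

\begin{proof}[Proof of {\rm(M3)}]
Here $e=1$. Let $l=\kappa_i+1$, and choose $l'$ with $ll'\equiv1\pmod d$. Let $A_0=\kk[x,y]^{\bmu_d}[u_2,u_3]$, where the weights are $(1,-l)$. This ring has the two charts of type (1)
\[
(x^d,x^ly,u_2,u_3)\qquad\text{and}\qquad(y^d,xy^{l'},u_2,u_3),
\]
with rows $(d,l-1)$ and $(d,l'-1)$. We have $R=\tilde R\supset\kk[t,t^Nu_1]$ for large $N$. So points $\gamma_j$ for Lemma \ref{lem:transport} can be chosen as in the preceding proof.

To compare the class data, take the free abelian group on symbols $F_j$, $j\in J$, and $\tilde F_i$. Divide it by the elements
\[
aF_i+b\tilde F_i+\sum_{j\in I}d_j\ord(x^ay^b)(\gamma_j)\,F_j,
\]
where $x^ay^b$ runs over the invariant Laurent monomials. The lattice of these monomials has the bases $t,u_1$ and $\tilde t,\tilde u_1$. Eliminating $\tilde F_i$ by means of $u_1$ identifies the quotient with the old class group. Eliminating $F_i$ by means of $\tilde u_1$ identifies it with the new one.

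The maps $\res_j$, $j\in I$, agree under these identifications. So do the canonical classes, because $\tilde\Omega/\Omega=-x^{1-l}y^{l'-1}$. Finally, $\res_i(\tilde F_i)=-l=\alpha_i$. So the new $\beta_i$ is the old $\alpha_i$, and the new $\alpha_i$ is $-l'\alpha_i=\beta_i$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{A congruence group}
Let $\Lambda\subset\SL_J(\Z)$ be the group of matrices whose $j$th row is congruent modulo $d_j$ to the $j$th row of the identity matrix, for every $j$.

\begin{lem}\label{lem:group}
Suppose that $d_0=1$ for some index $0\in J$. Suppose also that $|J|\ge3$, or that all $d_j$ equal $1$. Then, for $M\in\Lambda$, the tables $(m,\kappa)$ and $(Mm,M\kappa)$ have isomorphic models.
\end{lem}

\begin{proof}
Let $E_{ji}\in\Lambda$ be the operation adding $d_j$ times row $i$ to row $j$. By (M1), $E_{ji}^{\pm1}$ preserves the model if $m_i\ne0$. We show that this also holds if $m_i=0$.

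If $m_k\ne0$ for some $k\ne i,j$, apply in turn $E_{ik}$, $E_{ji}^{\pm1}$, $E_{ik}^{-1}$, $E_{jk}^{\mp d_i}$. The result is $E_{ji}^{\pm1}$. Otherwise only $m_j$ is nonzero. If there is a third index $k$, apply in turn $E_{kj}$, $E_{ji}^{\pm1}$, $E_{kj}^{-1}$, $E_{ki}^{\pm d_j}$. Each step is covered by (M1) or by the previous case. If $|J|=2$, write $E_{ji}=E_{ij}(E_{ij}^{-1}E_{ji}E_{ij}^{-1})E_{ij}$. The middle factor is a signed permutation, and it is applied to a table with all entries of $m$ nonzero. So it is covered by (M2).

It remains to show that the $E_{ji}$ generate $\Lambda$. This is clear if all $d_j=1$. Let $|J|\ge3$ and $N=\prod d_j$. We use the following consequence of the congruence subgroup property \cite{BMS}, due to Tits \cite{Ti} (see also \cite{Ni}): the elementary matrices with off-diagonal entry $N$ generate a subgroup of $\SL_J(\Z)$ which contains the principal congruence subgroup of level $N^2$. So we may work modulo $N^2$. By the Chinese remainder theorem we may then work modulo a power of a prime $p$.

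Let $M\in\Lambda$. If $p\mid d_j$, then $M_{jj}$ is a unit. The other entries $M_{ij}\in(d_i)$ of the $j$th column can therefore be cleared by powers of the $E_{ij}$. Do this for all such $j$. The square block on the remaining indices is invertible, and all elementary operations on its rows are available. Diagonalize it, and clear the rest of its columns. Now $M$ is diagonal.

Such a matrix is a product of matrices $\operatorname{diag}(1+a,(1+a)^{-1})$ in positions $(j,0)$, where $a\in(d_j)$ and $1+a$ is a unit. Each of these equals
\[
\begin{pmatrix}1&-a(1+a)\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-(1+a)^{-1}&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
which is a product of powers of $E_{j0}$ and $E_{0j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) is Proposition \ref{prop:inv}. Assume (iii), and identify the two class data by the given isomorphism $\varphi$. We can index both tables by the same set $J$, so that $\varphi$ respects the indices of the singular points. We shall transform the table $(m,\kappa)$ of $X$ into the table $(m',\kappa')$ of $X'$. Whenever needed, we use (M1) to make all $m_j$ nonzero.

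The moves (M0)--(M2) and the elements of $\Lambda$ induce evident isomorphisms of class data. These preserve $[g]$ and the boundary class. They also preserve the ordered pairs $(\alpha_j,\beta_j)$, except that (M2) interchanges $\beta_i$ and $\alpha_i=-\beta_i$.

\smallskip\noindent\emph{Step 1: matching the ordered pairs.}
Call a singular index $j$ \emph{reversed} if $\beta_j\ne\beta_j'$, so that $\beta_j'=\alpha_j$ and $\alpha_j'=\beta_j$. By (M2) we may assume that no index with $\alpha_j=-\beta_j$ is reversed. Then the reversed indices form a set $\mathcal R$ of arrows of $\Gamma(\pi)$. The equality of the boundary classes reads
\begin{equation}\label{eq:balance}
\sum_{j\in\mathcal R}\big([\hat\alpha_j]-[\hat\beta_j]\big)=[g']-[g].
\end{equation}
So $\mathcal R$ splits into oriented cycles and a possibly empty oriented path from $[g']$ to $[g]$. By (B), these can be joined into one oriented walk which ends at $[g]$ and uses each arrow of $\mathcal R$ exactly once.

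Let $i$ be the last arrow of this walk. Then $\hat\beta_i=\pm g$. By \eqref{eq:hat} and (M0) we may assume that $e_i\equiv1\pmod\mu$. We claim that we can arrange $e_i=1$. If $\rho=0$, then $e_i$ divides $\mu$. So $e_i=\pm1$, and (M0) suffices. Otherwise (A) provides an index $0$ with $d_0=1$ and a third index $k$, where we may assume $m_k\ne0$. Adding a suitable combination of the other rows to row $0$, we get $\gcd(m_0,m_k)=\mu$. Adding multiples of $d_i$ times rows $0$ and $k$ to row $i$, we then get $e_i=1$.

Now apply (M3). The index $i$ is no longer reversed, and the other indices are unaffected. Since $e_i=1$ in the new table as well, \eqref{eq:hat} shows that the new $g$ is the old $\hat\alpha_i$. So the rest of the walk ends at the new $[g]$. Continuing in this way, we arrive at a table with no reversed index and with $[g]=[g']$.

\smallskip\noindent\emph{Step 2: matching the tables.}
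After (M0) we have $\varphi(\tau)=\tau'$. Extend the primitive vector $m/\mu$ to a basis of $\Z^J$. Send $m/\mu$ to $m'/\mu$, and send the other basis vectors to lifts of their images under $\varphi$. This gives a lift $M$ of $\varphi$. It is invertible, because $\varphi$ is an isomorphism modulo torsion. We have $Mm=m'$ and $M\kappa\equiv\kappa'\pmod{\Z m'}$. As no index is reversed, the $j$th row of $M$ is congruent modulo $d_j$ to the $j$th row of the identity matrix.

Suppose that $\det M=-1$. Then $d_i\le2$ for some $i$. For $\rho>0$ this follows from (A), and for $\rho=0$ it follows from $-1\equiv1\pmod{d_i}$. Since $\gcd(\kappa_i+1,d_i)=1$, we have $d_i\mid\kappa_i$. The move (M2) at $i$ changes the sign of $\det M$ and keeps the congruences.

So we may assume that $M\in\Lambda$. If $\rho=0$, then $M=1$. Otherwise Lemma \ref{lem:group} applies, by (A). In both cases we reach the table $(m',M\kappa)$, and (M0) turns it into $(m',\kappa')$. Hence $X\times\A^2\cong X'\times\A^2$. \qed

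\section{A further obstruction}\label{sec:example}

We finish by showing that (iii) does not imply (i) for arbitrary elementary fibrations.

\begin{rem}\label{rem:exist}
Any integers $d_j\ge1$, $m_j=e_jd_j>0$, and $\kappa_j$ with $\gcd(\kappa_j+1,d_j)=1$ form the table of a surface over $\A^1$ which is a trivial bundle off $t=0$. Indeed, over the arcs $t=z^{e_j}$ take the boxes with coordinates $u-z^{-n_j}$ and radii $(\kappa_j+1)/d_j$. Here the $n_j$ are large and prime to $e_j$, and the ratios $n_j/e_j$ are distinct. Over $\kk((t^{1/N}))$, with $N=\prod m_j$, these boxes and their conjugates are pairwise disjoint discs. So they are the special fiber components of a smooth affine surface, obtained from the plane by $\bmu_N$-equivariant fibered modifications as in \cite[\S1]{FKZ2}. Its quotient by $\bmu_N$ is the required surface.
\end{rem}

\begin{exa}\label{exa:sharp}
Let $\rho\ge1$, $J=\{0,\dots,\rho\}$, and $(d_j)=(5,2,\dots,2)$. Let $X$ and $X'$ be surfaces as in Remark \ref{rem:exist} with
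\begin{align*}
m&=(10,2,2,\dots,2),&\kappa&=(2,0,0,\dots,0),\\
m'&=(40,54,2,\dots,2),&\kappa'&=(6,8,0,\dots,0).
\end{align*}
Then $\mu=2$, $\alpha_0=2\beta_0$, and $\alpha_0'=3\beta_0'$. The matrix $\left(\begin{smallmatrix}3&5\\4&7\end{smallmatrix}\right)$, extended by the identity, takes $(m,\kappa)$ to $(m',\kappa')$. It gives an isomorphism of the class data with $\beta_0\mapsto\alpha_0'$ and $\alpha_0\mapsto\beta_0'$. Both boundary classes equal $[0]+(\rho+1)[g]$. Thus (iii) holds, whereas (A) and (B) fail.

Let $\tilde X$ be the normalization of $X$ in $\kk(X)(\sqrt t)$, with involution $\epsilon$. This cover is determined by the unique element of order two in $\Cl X$. So any isomorphism of cylinders lifts equivariantly to the covers.

Since $e_0$ is even, the cover is \'etale along $F_0$, and $F_0$ has two disjoint preimages $F^+$ and $F^-$. For $j>0$ the number $e_j$ is odd, so $F_j$ has a single preimage. These curves generate $\Cl\tilde X$, and the only relation is the $\epsilon$-invariant divisor $\dv\sqrt t$. Hence $(1-\epsilon)\Cl\tilde X$ is infinite cyclic, with generators $\pm(F^+-F^-)$. At either point over the singularity of order five, these generators restrict to $\pm\beta_0$. The same holds for $X'$.

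An isomorphism of cylinders would therefore send $\beta_0$ to $\pm\beta_0'$, and $\{\beta_0,2\beta_0\}$ to $\{\beta_0',3\beta_0'\}$. This is impossible in $\Z/5$. So $X$ and $X'$ are not stably isomorphic.
\end{exa}

\end{document}
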